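\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\dd{\,{\rm d}}
\def\ve{\varepsilon}
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\def\pf{\noindent{\em Proof.}\ }
\def\mb#1{{\mathbf{#1}}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathbb{V}}
\def\HH{\mathbb{H}}

\begin{document}

\title{Quasi-powers and sharp limit theorems for Pareto records}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be the number of Pareto records among $n$ independent uniform points of the $d$-dimensional simplex, $d\ge2$. We show that $\E[e^{sX_n}]$ has no zeros in a disc independent of $n$, and we expand its logarithm there with an error tending to zero. This yields expansions for all cumulants, a local limit theorem that reaches into the range of large deviations, and the exact asymptotics of the error in the central limit theorem, whose order is $n^{-(d-1)/(2d)}$. Apart from the explicit expansions, the results hold for all densities bounded above and below on a class of Lipschitz regions. They also hold for the number of maxima.
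\end{abstract}

\section{Introduction}

In one dimension, the number of records in a sample of size $n$ has a moment generating function asymptotic to $n^{e^s-1}/\Gamma(e^s)$. Moments, convergence rates and large deviations can all be read off from this \emph{quasi-power} formula; see \cite{Hwang98}. In higher dimensions the record indicators are dependent, and the product formula behind it is lost. We prove in this paper that a formula of the same kind still holds for samples from a simplex, and we use it to determine the accuracy of the normal approximation.

\paragraph{Pareto records and maxima.}
Write $\mb p\prec\mb q$ if every coordinate of $\mb q-\mb p$ is positive. In a sequence $\mb p_1,\dots,\mb p_n\in\mathbb R^d$, the point $\mb p_k$ is a \emph{Pareto record} if $\mb p_k\prec\mb p_i$ for no $i<k$, and a \emph{maximum} if $\mb p_k\prec\mb p_i$ for no $i\le n$. For independent, identically distributed points, we denote the numbers of records and of maxima by $X_n$ and $M_n$. Put $\|\mb x\|:=x_1+\dots+x_d$ for every $\mb x\in\mathbb R^d$, and let $S_d:=\{\mb p\ge\mb0:\|\mb p\|<1\}$ be the simplex. The dimension $d\ge2$ is fixed.

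\paragraph{Some known results and comparisons.}
For uniform samples from $S_d$, Hwang and Tsai \cite{HT10} expanded $\E[X_n]$ and showed that $\V[X_n]\sim v_dn^{1-1/d}$, with $v_d$ given by multiple integrals. They also proved that the Kolmogorov distance
\[
 D_n:=\sup_x\left|\P\left(\frac{X_n-\E[X_n]}{\sqrt{\V[X_n]}}<x\right)-\Phi(x)\right|
\]
from the standard normal distribution function $\Phi$ satisfies
\begin{equation}\label{old}
 D_n=O\left(n^{-(d-1)/(4d)}(\log n)^2+n^{-1/d}(\log n)^{1/d}\right).
\end{equation}

More is known for maxima. Bai, Hwang and Tsai \cite{BHT03} obtained the optimal rate and a local limit theorem for $M_n$ in the triangle $S_2$. Following work of Schreiber and Yukich \cite{SY08} and others, Lachi\`eze-Rey, Schulte and Yukich \cite{LSY19} proved the rate $O(n^{-(d-1)/(2d)})$ for $M_n$ in every dimension. Their regions are bounded by a level surface of a $C^1$ function with partial derivatives bounded away from zero and infinity. Records are the maxima of a sample from the cylinder $S_d\times[0,1]$, which is not of this type. Bhattacharjee and Molchanov \cite{BM22} extended the method to long and thin regions of dependence, and found the optimal order for Poisson samples from hypercubes.

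These versions of Stein's method may well give the right order of $D_n$ too, although we have not found such a statement. They do not provide its leading constant, local probabilities or large deviations. For other stabilizing functionals, see \cite{PP11} for local limit theorems and \cite{ERS15} for moderate deviations.

\paragraph{Regular distributions.}
Let $H:[0,\infty)^d\to\mathbb R$ satisfy $H(\mb0)=0$, and let $S:=\{\mb p\ge\mb0:H(\mb p)<1\}$. We call a distribution on $S$ with density $f$ \emph{regular} if, for some $\Lambda\ge d!$,
\[
 \Lambda^{-1}\le f\le\Lambda\ \text{ on }S,\qquad
 \Lambda^{-1}\|\bm\xi\|\le H(\mb p+\bm\xi)-H(\mb p)\le\Lambda\|\bm\xi\|
 \quad(\mb p,\bm\xi\ge\mb0).
\]
No further smoothness is assumed. The uniform distribution on $S_d$ is the case $H(\mb p)=\|\mb p\|$, $f=d!$.

\paragraph{A summary of results.}
For the simplex we prove that, uniformly for small complex $s$,
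\begin{equation}\label{qp}
 \log\E[e^{sX_n}]=\sum_{1\le j\le d}\alpha_j(s)n^{1-j/d}+\alpha_0(s)\log n
 +O\left(n^{-1/d+\ve}\right),
\end{equation}
where the $\alpha_j$ are analytic. The following table lists the consequences.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|}\hline
 & Known \cite{HT10} & This paper\\ \hline\hline
Variance & error $o(n^{1-1/d})$ & error $O(n^{-1/d+\ve})$\\ \hline
Higher cumulants & --- & error $O(n^{-1/d+\ve})$\\ \hline
$D_n$ & (\ref{old}) &
 $\sim\frac{3v_d+|w_d|}{6\sqrt{2\pi}\,v_d^{3/2}}\,n^{-(d-1)/(2d)}$\\ \hline
$\P(X_n=k)$ & --- & asymptotics for $|k-\E[X_n]|\le c_0n^{1-1/d}$\\ \hline
\end{tabular}
\end{center}
Here $w_d:=\alpha_1'''(0)$. Thus the exponent in (\ref{old}), which tends to $0$ as $d$ grows, is replaced by the exact one, which tends to $1/2$. The local limit theorem and an asymptotic formula for $D_n$ hold for every regular distribution. All of this is also true for $M_n$, while the analogue of (\ref{qp}) is false in hypercubes.

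The main step is a convergent cluster expansion. We use Ruelle's algebraic formalism \cite[Section 4.4]{Ruelle69} and an inductive bound in the spirit of Koteck\'y and Preiss \cite{KP86}. The obstacle is that a record requires an empty region of unbounded size, and that records of all time scales interact. We deal with it by filling in the empty regions one depth at a time.

\paragraph{Organization of the paper.}
The next section derives the theorems on records from a single estimate, Proposition~\ref{key}, which is proved in Section~\ref{sec-ce}. Section~\ref{sec-other} treats maxima and hypercubes.

\section{Asymptotics of the number of Pareto records}

The sample is drawn from a regular distribution. Put
\[
 b_n:=n^{1-1/d},\qquad \sigma_n^2:=\V[X_n],\qquad K_n(s):=\log\E[e^{sX_n}],
\]
so that $K_n^{(r)}(0)$ is the $r$-th cumulant. The positive constants $c,C$ may change from line to line. They depend only on $d$, $\Lambda$ and the parameter $\beta$ introduced below.

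\begin{thm}\label{thm1}
{\rm(i)} There is a $\delta_0>0$ such that, for all $n\ge1$, $K_n$ is analytic on $|s|\le\delta_0$ and $|K_n(s)|\le Cb_n$ there. In particular, $|K_n^{(r)}(0)|\le C\,r!\,\delta_0^{-r}b_n$ for all $r\ge1$.

{\rm(ii)} For uniform samples from $S_d$ there are functions $\alpha_0,\dots,\alpha_d$, analytic at the origin, such that for each $\ve>0$ the expansion (\ref{qp}) holds uniformly in some disc about the origin. Consequently, for each $r\ge1$ and $\ve>0$,
\[
 K_n^{(r)}(0)=\sum_{1\le j\le d}\alpha_j^{(r)}(0)n^{1-j/d}+\alpha_0^{(r)}(0)\log n
 +O\left(n^{-1/d+\ve}\right).
\]
\end{thm}
We first introduce the objects used in the proof.

\paragraph{A space-time picture.}
Extend $H$ to $\mathbb R^d$ by $H(\mb p):=H(\mb p^+)-\|\mb p^-\|$, where $\mb p^\pm$ are the positive and negative parts, and redefine $f$ to be $d!$ outside $S$. Let $\mb e:=(\frac1d,\dots,\frac1d)$ and $h(\mb x):=1-H(\mb e-\mb x)$. Then
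\begin{equation}\label{h}
 \Lambda^{-1}\|\bm\xi\|\le h(\mb x+\bm\xi)-h(\mb x)\le\Lambda\|\bm\xi\|
 \qquad(\mb x\in\mathbb R^d,\ \bm\xi\ge\mb0).
\end{equation}
We work on the space
\[
 \HH:=\{(\mb x,t):h(\mb x)>0,\ t>0\},\qquad
 \dd\mu:=f(\mb e-\mb x)\dd\mb x\dd t.
\]
For $y=(\mb x,t)\in\HH$, write $\mb x(y):=\mb x$, $t(y):=t$, $h(y):=h(\mb x)$ and
\[
 g(y):=t\,h(\mb x)^d,\qquad \rho(y):=t^{-1/d}.
\]
Write $v<y$ if all $d+1$ coordinates of $v$ are smaller than those of $y$, and let
\[
 U(y):=\{v\in\HH:v<y\},\qquad L(y):=\{v\in\HH:v>y\},\qquad U(B):=\bigcup_{y\in B}U(y).
\]
The \emph{depth} $g$ is strictly increasing for this order, and its level sets are $\mu$-null. By (\ref{h}), $U(y)$ lies between the two sets
$\{y-(\bm\xi,\tau):\bm\xi\succ\mb0,\ \|\bm\xi\|<\Lambda^{\mp1}h(y),\ 0<\tau<t(y)\}$. Hence
\begin{equation}\label{vol}
 c\,g(y)\le\mu(U(y))\le C\,g(y).
\end{equation}

The set $\Omega_n:=U((\mb e,n))$ has measure $n$. Give the sample points independent uniform arrival times $t_i\in(0,n)$, and map them to $(\mb e-\mb p_i,t_i)$. This shows that, for every $j$, $X_j$ is distributed as the number of minimal points among $j$ independent points of law $\mu/n$ on $\Omega_n$.

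\paragraph{Cluster functions.}
For $\zeta\in\mathbb C$ and a finite set $B\subset\HH$, let
\[
 Z(B):=1\{B\text{ is an antichain}\}\,e^{-\zeta\mu(U(B))}.
\]
Define $\phi$ by $\phi(\emptyset):=0$ and $Z(B)=\sum_\pi\prod_{A\in\pi}\phi(A)$, where $\pi$ runs over the partitions of $B$. In an integral with respect to $\mu^k$, $B$ denotes the set of the $k$ variables. We abbreviate $B\cup\{y\}$ to $B\cup y$, and similarly for $B\setminus y$. The extent of $B$ beyond $\mb m\in\mathbb R^d$ is
\[
 |B|_{\mb m}:=\sum_{1\le i\le d}\max_{y\in B}\,(x_i(y)-m_i)^+,\qquad|\emptyset|_{\mb m}:=0.
\]

\begin{prop}\label{key}
Let $0\le\beta<d$. There is a $\delta>0$ such that, for $|\zeta-1|\le\frac14$ and $y\in\HH$,
\[
 \sum_{k\ge0}\frac{\delta^k}{k!}\int_{(\HH\setminus L(y))^k}|\phi(B\cup y)|
 \left(1+\frac{|B|_{\mb x(y)}}{h(y)+\rho(y)}\right)^\beta\dd\mu^k
 \le Ce^{-\mu(U(y))/2}.
\]
\end{prop}

\noindent{\em Proof of Theorem~\ref{thm1}.}
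Put $u:=e^s-1$ and $P_j:=\E[(1+u)^{X_j}]$. Counting the $k$-sets of minimal points gives
\[
 P_j=\sum_{k\ge0}\binom jk\frac{u^k}{n^k}\int_{\Omega_n^k}1\{B\text{ is an antichain}\}
 \left(1-\frac{\mu(U(B))}n\right)^{j-k}\dd\mu^k.
\]
The Poisson generating function is therefore, for all complex $\zeta$ and $u$,
\begin{equation}\label{pgf}
 \tilde P(\zeta,u):=e^{-n\zeta}\sum_{j\ge0}P_j\frac{(n\zeta)^j}{j!}
 =\sum_{k\ge0}\frac{(u\zeta)^k}{k!}\int_{\Omega_n^k}Z(B)\dd\mu^k.
\end{equation}
If $y$ is the latest point of a set, then no point of the set lies in $L(y)$. So Proposition~\ref{key} and (\ref{vol}) give, for $|\zeta-1|\le\frac14$,
\[
 \sum_{k\ge1}\frac{\delta^k}{k!}\int_{\Omega_n^k}|\phi(B)|\dd\mu^k
 \le C\int_{\Omega_n}e^{-cg}\dd\mu\le C\int_0^nt^{-1/d}\dd t\le Cb_n.
\]
Here we integrated first in $x_1$, using (\ref{h}) and the boundedness of $S$. By the exponential formula,
\begin{equation}\label{F}
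 \tilde P(\zeta,u)=e^{F(\zeta,u)},\qquad
 F(\zeta,u):=\sum_{k\ge1}\frac{(u\zeta)^k}{k!}\int_{\Omega_n^k}\phi(B)\dd\mu^k,
\end{equation}
where $F$ is analytic and $|F|\le Cb_n$ for $|\zeta-1|<\frac14$ and $|u|<\delta/2$.

\paragraph{De-Poissonization.}
We return to a fixed sample size by the saddle-point method, as in \cite{JS98}. Assume also that $|u|<10^{-3}$, and let
\[
 \Psi(z):=e^z-1-z+F(e^z,u)/n\qquad(|z|\le\tfrac15).
\]
On $|z|\le\frac16$, the last term and its first two derivatives are $O(n^{-1/d})$. By Rouch\'e's theorem, for large $n$ the function $\Psi'$ has exactly one zero $z_*$ in $|z|<\frac1{20}$. This zero is $O(n^{-1/d})$ and is analytic in $u$. Cauchy's formula reads
\[
 P_n=\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^{\pi}e^{n(\zeta-1)}\zeta^{-n}\tilde P(\zeta,u)\dd\theta,
 \qquad\zeta=e^{z_*+i\theta}.
\]
For $|\theta|\le\frac1{10}$ the integrand is $e^{n\Psi(z_*+i\theta)}$, and $\Psi''(z_*+i\theta)=e^{i\theta}+O(n^{-1/d})$. Thus
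\[
 \Psi(z_*+i\theta)-\Psi(z_*)=-\frac{\theta^2}2\left(1+O(n^{-1/d}+|\theta|)\right),
\]
and the real part of this difference is at most $-\theta^2/4$. This range contributes $e^{n\Psi(z_*)}\sqrt{2\pi/n}\,(1+O(n^{-1/d}))$ to the integral.

For the other values of $\theta$, note that $0\le\mu(U(B))\le n$ in (\ref{pgf}). Therefore
\[
 |e^{n\zeta}\tilde P(\zeta,u)|\le\exp\left(n|u\zeta|+n(\Re\zeta)^+\right),
\]
and the integrand is at most $\exp\left(n(|u|+\cos\frac1{10}-1+o(1))\right)\le e^{-cn}$ in modulus. This is negligible, because $n\Psi(z_*)=O(b_n)$. By Stirling's formula,
\begin{equation}\label{depo}
 K_n(s)=n\Psi(z_*)+O(n^{-1/d}).
\end{equation}
This proves (i) for large $n$. The remaining $n$ are covered by decreasing $\delta_0$, since $X_n\le n$.

\paragraph{The simplex.}
Now $h(\mb x)=\|\mb x\|$ and $\dd\mu=d!\dd\mb x\dd t$. Take $0<\ve<1/d$ and $\beta:=d-d\ve>d-1$. The maps
\[
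 (\mb x,\tau)\mapsto(\mb a+t^{-1/d}\mb x,\ t\tau)\qquad(\|\mb a\|=0,\ t>0)
\]
preserve $\HH$, the order and $\mu$, and hence also $\phi$. Each $y\in\HH$ is the image of a point $y_r:=(r\mb e,1)$ for a unique triple $(\mb a,t,r)$, and
\[
 \mu({\rm d}y)=d!\,t^{-1/d}\dd r\dd t\dd a_1\cdots\dd a_{d-1}.
\]
Let all points of $B$ have time less than $1$, and put $\ell:=r+|B|_{r\mb e}$. This is the coordinate sum of the coordinatewise maximum of the spatial parts of $B\cup y_r$. For $t<n$, the set of $\mb a$ for which the image of $B\cup y_r$ lies in $\Omega_n$ has volume $((1-\ell t^{-1/d})^+)^{d-1}/(d-1)!$. Singling out the latest point in (\ref{F}), we obtain
\[
 F(\zeta,u)=\int I_n(\ell)\,\nu({\rm d}\ell),\qquad
 I_n(\ell):=\int_0^nt^{-1/d}\left((1-\ell t^{-1/d})^+\right)^{d-1}\dd t,
\]
where the complex measure $\nu=\nu_{\zeta,u}$ is defined by
\[
 \int\chi(\ell)\,\nu({\rm d}\ell):=d\sum_{k\ge0}\frac{(u\zeta)^{k+1}}{k!}
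 \int_0^\infty\!\!\int_{(\HH\cap\{t<1\})^k}\chi(r+|B|_{r\mb e})\,\phi(B\cup y_r)\dd\mu^k\dd r.
\]
The measure $\nu$ does not depend on $n$. By Proposition~\ref{key},
\begin{equation}\label{mom}
 \int(1+\ell)^\beta|\nu|({\rm d}\ell)\le C\int_0^\infty(1+r)^\beta e^{-r^d/2}\dd r\le C.
\end{equation}
For $\ell\le n^{1/d}$, the substitution $t=v^d$ gives
\begin{align*}
 I_n(\ell)&=d\int_\ell^{n^{1/d}}\frac{(v-\ell)^{d-1}}v\dd v\\
 &=\sum_{1\le j<d}\frac d{d-j}\binom{d-1}{j-1}(-\ell)^{j-1}\left(n^{1-j/d}-\ell^{d-j}\right)
 +(-\ell)^{d-1}(\log n-d\log\ell).
\end{align*}
For $\ell>n^{1/d}$ we have $I_n(\ell)=0$, while the last line is
\[
 O\left(\ell^{d-1}\bigl(1+\log(\ell n^{-1/d})\bigr)\right)=O\left(\ell^\beta n^{-1/d+\ve}\right).
\]
So (\ref{mom}) yields
\[
 F(\zeta,u)=\sum_{1\le j\le d}A_j(\zeta,u)n^{1-j/d}+A_0(\zeta,u)\log n+O(n^{-1/d+\ve}).
\]
The $A_j$ are bounded and analytic, being integrals of analytic functions with uniformly bounded $L^1$-norms.

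It remains to insert this in (\ref{depo}). Let
\[
 \Psi_0(z):=e^z-1-z+\sum_{1\le j<d}A_j(e^z,u)\varrho^j.
\]
By the implicit function theorem, its critical point $z_0$ near the origin is analytic in $(\varrho,u)$ for small $\varrho$, and $z_0=O(\varrho)$. Hence $\Psi_0(z_0)=\sum_{j\ge1}\psi_j(u)\varrho^j$ with analytic $\psi_j$, and $\psi_1(u)=A_1(1,u)$. For $\varrho=n^{-1/d}$, the difference $\Psi-\Psi_0$ and its derivative are $O(n^{-1}\log n)$, so $z_*-z_0=O(n^{-1}\log n)$. Since $\Psi_0'(z_0)=0$ and $e^{z_*}=1+O(n^{-1/d})$,
\[
 n\Psi(z_*)=n\Psi_0(z_0)+A_0(1,u)\log n+A_d(1,u)+O(n^{-1/d+\ve}).
\]
This proves (\ref{qp}). The $\alpha_j$ do not depend on $\ve$, by uniqueness of the expansion, and the statements on cumulants follow from Cauchy's estimates. \qed

\paragraph{Remark.}
The proof gives $\alpha_1(s)=\frac d{d-1}\int\nu({\rm d}\ell)$ and $\alpha_0(s)=\int(-\ell)^{d-1}\nu({\rm d}\ell)$, with $\nu=\nu_{1,e^s-1}$. To first order in $s$, $\nu({\rm d}\ell)$ is $sd\,e^{-\ell^d}\dd\ell$. Thus $\alpha_1'(0)=\frac d{d-1}\Gamma(\frac1d)$ and $\alpha_0'(0)=(-1)^{d-1}$, in agreement with the mean found in \cite{HT10}. Necessarily $\alpha_1''(0)=v_d$, and the next lemma shows that $v_d>0$ for every $d$.

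\medskip
For the limit theorems we must also control the characteristic function away from the origin. We extract independent Bernoulli variables from $X_n$; the same device is used in \cite{PP11}.

\begin{lem}\label{bern}
For large $n$ we have $\sigma_n^2\ge cb_n$. Moreover, for real $s,\theta$ with $|s|\le\delta_0/2$ and $|\theta|\le\pi$,
\[
 \left|\E[e^{(s+i\theta)X_n}]\right|\le Cn^{1/4}\exp\left((C|s|-c\theta^2)b_n\right).
\]
\end{lem}
\pf Take $(p_1,\dots,p_{d-1})$ from a grid of mesh $\Lambda n^{-1/d}$ in $(0,\frac1{2d\Lambda}]^{d-1}$, and choose $p_d>0$ so that $H(\mb p)=1-n^{-1/d}$. This gives at least $cb_n$ points $y_j=(\mb e-\mb p,n)$ with $g(y_j)=1$ and with disjoint sets $U(y_j)\subset\Omega_n$.

Each $U(y_j)$ contains a box with corner $y_j$, spatial sides $n^{-1/d}/(d\Lambda)$ and time side $n$. Rescale and reverse the axes so that $y_j$ is the origin and the box is $(0,4)^{d+1}$. In these coordinates $X_n$ counts maxima, and $U(y_j)$ is the part of $\HH$ in the open positive orthant. For $1\le i\le d+1$, let $T_i$ be the cube whose $i$-th side is $(1,2)$ and whose other sides are $(3,4)$.

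Call $j$ \emph{good} if $U(y_j)$ contains exactly $d+2$ sample points: a \emph{guard} in each $T_i$, and a \emph{free point} in $(0,1)^{d+1}\cup(2,3)^{d+1}$. These cubes and $U(y_j)$ have measures between $c$ and $C$. So $j$ is good with probability at least $c$, both for a sample of size $n$ and for a Poisson sample of mean size $n$.

The free point is a maximum exactly when it lies in $(2,3)^{d+1}$. It dominates no guard of $U(y_j)$. Any sample point that it dominates therefore lies outside $U(y_j)$, so that its $i$-th coordinate is nonpositive for some $i$. That point is then also dominated by the guard in $T_i$.

Let $G$ be the number of good indices. Let $\mathcal F$ be generated by the set of good indices, the labels of their free points, and the positions of all other points. By the previous paragraph, given $\mathcal F$, $X_n$ is a constant plus a sum of $G$ independent Bernoulli variables with parameters in $[c,1-c]$. Thus $\sigma_n^2\ge c\,\E[G]\ge cb_n$, and
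\[
 \left|\E[e^{(s+i\theta)X_n}\mid\mathcal F]\right|\le\E[e^{sX_n}\mid\mathcal F]\,e^{-c\theta^2G}.
\]
Now apply the Cauchy--Schwarz inequality. Theorem~\ref{thm1}(i) gives $\E[e^{2sX_n}]\le e^{C|s|b_n}$. In the Poisson sample the indices are good independently, and this sample has size $n$ with probability at least $cn^{-1/2}$. Hence $\E[e^{-2c\theta^2G}]\le C\sqrt n\,e^{-c'\theta^2b_n}$ for some $c'>0$. \qed

\medskip
It follows that $\sigma_n^2\asymp b_n$ and that $\lambda_n:=K_n'''(0)/\sigma_n^2$ is bounded.

\begin{thm}\label{thm2}
For every regular distribution, the following estimates hold as $n\to\infty$.

{\rm(i)} There is a $c_0>0$ such that, uniformly for integers $k$ with $|k-\E[X_n]|\le c_0b_n$,
\[
 \P(X_n=k)=\frac{e^{K_n(s)-sk}}{\sqrt{2\pi K_n''(s)}}\left(1+O(b_n^{-1})\right),
\]
where $s$ is the real solution of $K_n'(s)=k$.

{\rm(ii)} Uniformly for integers $k$ such that $x:=(k-\E[X_n])/\sigma_n$ satisfies $|x|\le\sigma_n^{1/3}$,
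\[
 \P(X_n=k)=\frac{e^{-x^2/2}}{\sqrt{2\pi}\,\sigma_n}
 \left(1+\frac{\lambda_n(x^3-3x)}{6\sigma_n}+O\left(\frac{1+x^6}{\sigma_n^2}\right)\right).
\]

{\rm(iii)} The Kolmogorov distance satisfies
\[
 D_n=\frac{3+|\lambda_n|}{6\sqrt{2\pi}\,\sigma_n}+O(\sigma_n^{-2})\asymp n^{-(d-1)/(2d)}.
\]
In particular, for uniform samples from $S_d$,
\[
 \lim_{n\to\infty}n^{(d-1)/(2d)}D_n=\frac{3v_d+|w_d|}{6\sqrt{2\pi}\,v_d^{3/2}}.
\]
\end{thm}
The constant in (iii) has the form found by Esseen \cite{Esseen56} for sums of independent lattice variables.

\medskip
\pf Each derivative of $K_n$ is $O(b_n)$ on $|s|\le\delta_0/2$, and $K_n''(0)\ge cb_n$. So there is a fixed $\theta_0\le\min(\delta_0/4,1)$ such that $\Re K_n''\ge cb_n$ on $|s|\le2\theta_0$. Let $0<s_0\le\theta_0$. Then $K_n'([-s_0,s_0])$ contains all points within distance $c_0b_n$ of $\E[X_n]$, for some $c_0=c_0(s_0)>0$. For $s$ as in (i),
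\[
 \P(X_n=k)=\frac{e^{K_n(s)-sk}}{2\pi}\int_{-\pi}^\pi
 \frac{\E[e^{(s+i\theta)X_n}]}{\E[e^{sX_n}]}\,e^{-ik\theta}\dd\theta.
\]
By Lemma~\ref{bern}, the range $|\theta|>\theta_0$ contributes at most $Cn^{1/4}\exp((Cs_0-c\theta_0^2)b_n)$ to the integral. This is exponentially small once $s_0$ is fixed small enough. For $|\theta|\le\theta_0$, Taylor's formula shows that the integrand is
\[
 e^{-K_n''(s)\theta^2/2}\left(1-\tfrac i6K_n'''(s)\theta^3\right)
 +O\left((b_n\theta^4+b_n^2\theta^6)e^{-cb_n\theta^2}\right).
\]
The odd term integrates to zero, and (i) follows.

In the range of (ii) we have $s=x/\sigma_n+O(x^2/\sigma_n^2)$ and
\[
 K_n(s)-sk=-\frac{x^2}2+\frac{\lambda_nx^3}{6\sigma_n}+O\left(\frac{x^4}{\sigma_n^2}\right),\qquad
 \frac{K_n''(s)}{\sigma_n^2}=1+\frac{\lambda_nx}{\sigma_n}+O\left(\frac{x^2}{\sigma_n^2}\right).
\]
Substituting these in (i) gives (ii).

Chernoff's bound with $s=\pm\sigma_n^{-2/3}$ shows that the values of $k$ outside the range of (ii) have total probability $O(\exp(-\sigma_n^{2/3}/2))$. Summing (ii) by the trapezoidal rule, we obtain, uniformly in $k$,
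\[
 \P(X_n<k)+\tfrac12\P(X_n=k)=\Phi(x)+\frac{\lambda_n}{6\sigma_n}(1-x^2)\Phi'(x)+O(\sigma_n^{-2}).
\]
Thus $\P(X_n\le k)-\Phi(x)$ and $\P(X_n<k)-\Phi(x)$ are equal to
\[
 \frac{\Phi'(x)}{6\sigma_n}\left(\lambda_n(1-x^2)\pm3\right)+O(\sigma_n^{-2}),
\]
respectively. Since $\Phi$ is monotone, $D_n$ is the supremum of the moduli of these differences. Now $e^{-x^2/2}(3+|\lambda_n||1-x^2|)\le3+|\lambda_n|$, with equality at $x=0$, and some $k$ has $|x|\le1/\sigma_n$. This proves the first formula in (iii). For the simplex, Theorem~\ref{thm1}(ii) gives $\sigma_n^2\sim v_db_n$ and $\lambda_n\to w_d/v_d$. \qed

\section{Convergence of the cluster expansion}\label{sec-ce}

We prove Proposition~\ref{key}. Fix $\zeta$ with $|\zeta-1|\le\frac14$, so that $\Re\zeta\ge\frac34$ and $|\zeta|\le\frac54$. Since the level sets of $g$ are null, it suffices to consider finite sets on which $g$ is injective.

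\paragraph{The convolution algebra.}
Functions of finite subsets of $\HH$ form a commutative algebra under
\[
 (a*b)(B):=\sum_{A\subset B}a(A)\,b(B\setminus A).
\]
If $a(\emptyset)=0$, then $\exp a:=\sum_{j\ge0}a^{*j}/j!$ is a finite sum at each $B$. In this notation $Z=\exp\phi$ and $Z^{-1}=\exp(-\phi)$. For $A\subset\HH$, the map $(\Pi_Aa)(B):=a(B)1\{B\cap A=\emptyset\}$ is a homomorphism of the algebra.

A \emph{hole} is a measurable set $V\subset\HH$ such that $U(v)\subset V$ for all $v\in V$. For a hole $V$, put
\[
 Z_V(B):=1\{B\text{ is an antichain},\ B\cap V=\emptyset\}\,e^{-\zeta\mu(U(B)\setminus V)},
 \qquad R_V:=Z_V*Z^{-1}.
\]
Directly from the definition, for $y\notin V\cup B$,
\begin{equation}\label{peel}
 Z_V(B\cup y)=e^{-\zeta\mu(U(y)\setminus V)}\left(\Pi_{L(y)}Z_{V\cup U(y)}\right)(B).
\end{equation}
Separating the block that contains $y$ in the definition of $\phi$ gives $\phi(\cdot\cup y)=Z(\cdot\cup y)*Z^{-1}$. Hence, by (\ref{peel}) with $V=\emptyset$,
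\begin{equation}\label{root}
 \phi(B\cup y)=e^{-\zeta\mu(U(y))}R_{U(y)}(B)\qquad\text{if }B\cap L(y)=\emptyset.
\end{equation}
So it is enough to bound the functions $R_V$.

\paragraph{Filling in a hole.}
For $w\in\HH$, define
\[
 V_w:=V\cap\{g<g(w)\},\qquad q_w(B):=|\phi(B)|\,1\{B\cap L(w)\ne\emptyset\},\qquad Q_w:=\exp q_w.
\]
The set $V_w$ is again a hole.

\begin{lem}\label{rec}
For every hole $V$, every $w\in\HH$ and every nonempty $B$,
\begin{align}
 q_w(B)&\le\sum_{y\in B\cap L(w)}e^{-\frac34\mu(U(y))}|R_{U(y)}(B\setminus y)|,\label{q}\\
 |R_V(B)|&\le\frac54\int_V\sum_{y\in B\cap L(w)}e^{-\frac34\mu(U(y)\setminus V_w)}
 \left(|R_{V_w\cup U(y)}|*Q_w\right)(B\setminus y)\,\mu({\rm d}w)\nonumber\\
 &\qquad+\sum_{w\in B\cap V}\left(|R_{V_w}|*Q_w\right)(B\setminus w).\label{R}
\end{align}
\end{lem}
\pf If $y$ is the deepest point of $B\cap L(w)$, then $B\cap L(y)=\emptyset$. So (\ref{q}) follows from (\ref{root}).

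For (\ref{R}), we start from the identity
\begin{equation}\label{interp}
 Z_V(B)-Z(B)=\zeta\int_{V\cap U(B)}Z_{V_w}(B)\,\mu({\rm d}w)-\sum_{w\in B\cap V}Z_{V_w}(B).
\end{equation}
Both sides vanish unless $B$ is an antichain. If it is one, let $r_0$ be the least depth of a point of $B\cap V$, with $r_0=\infty$ if there is none. Put
\[
 E(r):=\exp\left(-\zeta\mu(U(B))+\zeta\mu(U(B)\cap V\cap\{g<r\})\right).
\]
Then $Z_{V_w}(B)=E(g(w))1\{g(w)\le r_0\}$, so the integral term in (\ref{interp}) equals $E(r_0)-E(0)$, where $E(0)=Z(B)$. If $r_0<\infty$, the sum equals $E(r_0)$ and $Z_V(B)=0$. Otherwise the sum is empty and $Z_V(B)=E(\infty)$. This proves (\ref{interp}).

Next, $w\in U(B)$ means that $B$ meets $L(w)$. We single out the deepest point $y$ of $B\cap L(w)$, which is not in $V_w$. The set $A(w,y):=L(w)\cap\{g>g(y)\}$ contains $L(y)$, so (\ref{peel}) gives
\[
 1\{w\in U(B)\}Z_{V_w}(B)=\sum_{y\in B\cap L(w)}e^{-\zeta\mu(U(y)\setminus V_w)}
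 \left(\Pi_{A(w,y)}Z_{V_w\cup U(y)}\right)(B\setminus y).
\]
For $w\in B\cap V$ we have $U(w)\subset V_w$, and (\ref{peel}) gives $Z_{V_w}(B)=(\Pi_{L(w)}Z_{V_w})(B\setminus w)$.

Insert these two expressions in (\ref{interp}) and convolve with $Z^{-1}$. The left side becomes $R_V(B)$ for nonempty $B$. On the right, convolution turns a function $B\mapsto\sum_{y\in B}a_y(B\setminus y)$ into $B\mapsto\sum_{y\in B}(a_y*Z^{-1})(B\setminus y)$. Finally, for any hole $V'$ and any $A\subset L(w)$,
\[
 \left|(\Pi_AZ_{V'})*Z^{-1}\right|=\left|(\Pi_AR_{V'})*\exp(\Pi_A\phi-\phi)\right|\le|R_{V'}|*Q_w,
\]
because $|\Pi_A\phi-\phi|\le q_w$. This proves (\ref{R}). \qed

\paragraph{Two geometric estimates.}
Fix $\kappa>0$ with $(d+1)\kappa+\beta/d<1$. For $\mb m\in\mathbb R^d$ with $h(\mb m)>0$, let
\[
 \omega_{\mb m}(v):=\left(1+g(v)^{-\kappa}\right)\left(1+\frac{\rho(v)}{h(\mb m)}\right)^\beta.
\]

\begin{lem}\label{geo}
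Let $V$ be a hole.

{\rm(a)} If $\rho(y)\le h(\mb m)$, then
\[
 \int_{U(y)\setminus V}\omega_{\mb m}\dd\mu\le C\left(1+\mu(U(y)\setminus V)\right).
\]

{\rm(b)} If $V\subset\{g<g(w)\}$, then
\[
 \int_{L(w)}e^{-\mu(U(y)\setminus V)/2}\left(1+\frac{h(y)}{h(w)+\rho(w)}\right)^\beta\mu({\rm d}y)
 \le C\log\left(2+\frac1{g(w)}\right).
\]
\end{lem}
\pf (a) Put $A:=U(y)\setminus V$. If $v\in A$ and $v<v'<y$, then $v'\in A$. So each ray issuing from $y$ that meets $A$ does so in an initial segment, say from $y$ to $y-(\bm\xi,\tau)$.

Consider $v=y-z(\bm\xi,\tau)$ with $0<z<1$. Since $h$ and $t$ are nonnegative at the far end of the segment,
\[
 t(v)\ge(1-z)t(y),\qquad h(v)\ge\Lambda^{-1}(1-z)\|\bm\xi\|,\qquad h(y)-h(v)\le\Lambda\|\bm\xi\|.
\]
It follows that $h(v)\ge c(1-z)h(y)$, and therefore
\[
 \omega_{\mb m}(v)\le C\left(1+g(y)^{-\kappa}\right)(1-z)^{-(d+1)\kappa-\beta/d}.
\]
The last factor is integrable on $(0,1)$. Polar coordinates about $y$ now give
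\[
 \int_A\omega_{\mb m}\dd\mu\le C\left(1+g(y)^{-\kappa}\right)\mu(A).
\]
If $g(y)\ge1$, we are done. Otherwise use $\mu(A)\le Cg(y)$ and $\kappa<1$.

(b) Let $\gamma:=g^{1/(d+1)}$, $\Delta:=\gamma(y)-\gamma(w)>0$ and $z:=\Delta/\gamma(y)$. The points $y-(\bm\xi,\tau)$ with $\bm\xi\succ\mb0$, $\|\bm\xi\|<zh(y)/\Lambda$ and $0<\tau<zt(y)$ have depth at least $(1-z)^{d+1}g(y)=g(w)$. So they are not in $V$, and
\begin{equation}\label{g1}
 \mu(U(y)\setminus V)\ge cz^{d+1}g(y)=c\Delta^{d+1}.
\end{equation}
Since $t(y)>t(w)$, we also have
\begin{equation}\label{g2}
 h(y)\le\rho(w)g(y)^{1/d}\le C\left(h(w)+\rho(w)\Delta^{1+1/d}\right).
\end{equation}

We claim that, for $r>0$,
\begin{equation}\label{g3}
 \mu\{y\in L(w):\Delta\le r\}\le Cr^{d+1}\log\left(2+r/\gamma(w)\right).
\end{equation}
Write $y=w+(\bm\xi,\tau)$, $a:=\|\bm\xi\|/(\Lambda h(w))$, $b:=\tau/t(w)$ and $p:=1+r/\gamma(w)$. Then $\Delta\le r$ implies $(1+a)^d(1+b)\le p^{d+1}$. The measure in (\ref{g3}) is thus at most $Cg(w)\iint a^{d-1}\dd a\dd b$, taken over this region.

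If $p\le2$, then $a,b\le C(p-1)$, which gives the bound $Cg(w)(p-1)^{d+1}=Cr^{d+1}$. If $p>2$, integrating first in $b$ gives the bound $Cg(w)p^{d+1}\log p$, and $g(w)p^{d+1}\le(2r)^{d+1}$. This proves (\ref{g3}).

To finish, split the integral into the ranges $r-1<\Delta\le r$ for $r=1,2,\dots$, and apply (\ref{g1})--(\ref{g3}). \qed

\paragraph{The induction.}
For $h(\mb m)>0$ and $N\ge0$, define
\[
 W_{\mb m}(B):=\left(1+\frac{|B|_{\mb m}}{h(\mb m)}\right)^\beta,\qquad
 \|a\|_{\mb m,N}:=\sum_{0\le k\le N}\frac{\delta^k}{k!}\int_{\HH^k}|a(B)|W_{\mb m}(B)\dd\mu^k.
\]
Since $W_{\mb m}(A\cup B)\le W_{\mb m}(A)W_{\mb m}(B)$, we have $\|a*b\|\le\|a\|\,\|b\|$ and $\|\exp a\|\le e^{\|a\|}$ for each of these seminorms.

We say that a point $v$ is \emph{below} $\mb m$ if $\mb x(v)\le\mb m$. Such points do not affect $W_{\mb m}$. If $\mb m\le\mb m'$, then $|B|_{\mb m}\le\|\mb m'-\mb m\|+|B|_{\mb m'}$, so (\ref{h}) gives
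\begin{equation}\label{frame}
 W_{\mb m}\le\left(\Lambda h(\mb m')/h(\mb m)\right)^\beta W_{\mb m'}.
\end{equation}
Let $\eta:=1/(4C)$, where $C$ is the constant of Lemma~\ref{geo}(a), and put
\[
 J_{\mb m}(V):=\eta\int_V\omega_{\mb m}\dd\mu.
\]
This quantity decreases as $\mb m$ increases. We prove by induction on $N$ that, if $\delta$ is small enough, then
\begin{equation}\label{ind}
 \|R_V\|_{\mb m,N}\le e^{J_{\mb m}(V)}
 \qquad\text{whenever $h(\mb m)>0$ and $V$ is a hole below $\mb m$.}
\end{equation}
The constants $C$ below depend neither on $\delta$ nor on $N$.

The case $N=0$ is clear, because $R_V(\emptyset)=1$. Assume (\ref{ind}) for $N$, and let $V$ be a hole below $\mb m$ with $J_{\mb m}(V)<\infty$. For $w\in V$ and $y\in L(w)$, set
\[
 \mb m':=\mb m+\Lambda\rho(w)\mb e,\qquad\mb m'':=\mb m'+\mb x(y)-\mb x(w).
\]
By (\ref{h}), we have $h(\mb m')\ge h(w)+\rho(w)$ and
\begin{equation}\label{ratio}
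 \frac{h(\mb m')}{h(\mb m)}\le1+\frac{\Lambda^2\rho(w)}{h(\mb m)},\qquad
 \frac{h(\mb m'')}{h(\mb m')}\le1+\frac{\Lambda^2h(y)}{h(w)+\rho(w)}.
\end{equation}

Let $V'$ be either $\emptyset$ or $V_w$. Both $y$ and the hole $V'\cup U(y)$ are below $\mb m''$, and $\rho(y)\le\rho(w)\le h(\mb m'')$. The induction hypothesis and Lemma~\ref{geo}(a) give
\[
 \|R_{V'\cup U(y)}\|_{\mb m'',N}\le\exp\left(J_{\mb m}(V')+\tfrac14+\tfrac14\mu(U(y)\setminus V')\right).
\]
Combining this with (\ref{frame}), (\ref{ratio}) and Lemma~\ref{geo}(b), we get
\begin{align}
 &\int_{L(w)}e^{-\frac34\mu(U(y)\setminus V')}\sum_{0\le k\le N}\frac{\delta^k}{k!}
 \int_{\HH^k}|R_{V'\cup U(y)}(B)|\,W_{\mb m'}(B\cup y)\dd\mu^k\,\mu({\rm d}y)\nonumber\\
 &\qquad\le Ce^{J_{\mb m}(V')}\log\left(2+1/g(w)\right).\label{step}
\end{align}
Taking $V'=\emptyset$ and using (\ref{q}), we obtain $\|q_w\|_{\mb m',N}\le C\delta\log(2+1/g(w))$. Hence
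\[
 \|Q_w\|_{\mb m',N}\le\left(2+1/g(w)\right)^{C\delta}.
\]

Now integrate (\ref{R}) against $W_{\mb m}$, replacing $W_{\mb m}$ by $W_{\mb m'}$ through (\ref{frame}) and (\ref{ratio}). The distinguished point, $y$ or $w$, contributes a factor $\delta$ and leaves at most $N$ other points. For the first term of (\ref{R}), use (\ref{step}) with $V'=V_w$. For the second, use $\|R_{V_w}\|_{\mb m',N}\le e^{J_{\mb m}(V_w)}$. The result is
\[
 \|R_V\|_{\mb m,N+1}\le1+C\delta\int_V\left(1+\frac{\rho(w)}{h(\mb m)}\right)^\beta
 \left(2+\frac1{g(w)}\right)^{C\delta}\log\left(2+\frac1{g(w)}\right)e^{J_{\mb m}(V_w)}\mu({\rm d}w).
\]
Choose $\delta$ so small that $C\delta(2+1/r)^{C\delta}\log(2+1/r)\le\eta(1+r^{-\kappa})$ for all $r>0$. Then
\[
 \|R_V\|_{\mb m,N+1}\le1+\int_Ve^{J_{\mb m}(V_w)}\,\eta\,\omega_{\mb m}(w)\,\mu({\rm d}w)=e^{J_{\mb m}(V)}.
\]
The equality holds because $J_{\mb m}(V\cap\{g<r\})$ is a continuous function of $r$, increasing from $0$ to $J_{\mb m}(V)$. This proves (\ref{ind}).

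Finally, apply (\ref{ind}) to $V=U(y)$ and $\mb m=\mb x(y)+\Lambda\rho(y)\mb e$, and let $N\to\infty$. By Lemma~\ref{geo}(a), $J_{\mb m}(V)\le\frac14+\frac14\mu(U(y))$. The weight in Proposition~\ref{key} is at most $CW_{\mb m}(B)$, because $|B|_{\mb x(y)}\le\Lambda\rho(y)+|B|_{\mb m}$ and $h(\mb m)\le\Lambda^2(h(y)+\rho(y))$. The proposition now follows from (\ref{root}). \qed

\section{Maxima and hypercubes}\label{sec-other}

\begin{thm}
Theorems~\ref{thm1} and \ref{thm2} hold with $X_n$ replaced by the number $M_n$ of maxima. The coefficients $\alpha_j$, $v_d=\alpha_1''(0)$ and $w_d=\alpha_1'''(0)$ are then those of $M_n$, and $\alpha_0=0$.
\end{thm}
\pf Delete the time coordinate and set $t\equiv n$. Thus
\[
 \HH=\{h>0\},\quad\dd\mu=nf(\mb e-\mb x)\dd\mb x,\quad g=nh^d,\quad\rho=n^{-1/d},\quad\Omega_n=U(\mb e).
\]
The bound (\ref{vol}), Lemma~\ref{rec} and Lemma~\ref{geo}(a) keep their proofs. In Lemma~\ref{geo}(b), take $\gamma=g^{1/d}$. Then (\ref{g1})--(\ref{g3}) are replaced by
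\[
 \mu(U(y)\setminus V)\ge c\Delta^d,\qquad h(y)=h(w)+\rho\Delta,\qquad
 \mu\{y\in L(w):\Delta\le r\}\le Cr^d,
\]
all of which follow from (\ref{h}). So Proposition~\ref{key} holds with constants independent of $n$.

In the proof of Theorem~\ref{thm1}, single out the deepest point instead of the latest one. We still have $\int_{\Omega_n}e^{-cg}\dd\mu\le Cb_n$, which gives (\ref{F}) and (\ref{depo}).

For the simplex, dilate space by $n^{1/d}$, so that $\dd\mu=d!\dd\mb x$ and $\Omega_n=U(n^{1/d}\mb e)$. Define $\nu$ as before, with $y_r=r\mb e$ and with $\{h<r\}$ in place of $\{t<1\}$. It satisfies (\ref{mom}). Translation invariance along $\|\mb x\|=0$ gives
\[
 F(\zeta,u)=\int\left((n^{1/d}-\ell)^+\right)^{d-1}\nu({\rm d}\ell).
\]
This is a polynomial in $n^{1/d}$ up to $O(n^{-1/d+\ve})$, so no logarithm appears.

Lemma~\ref{bern} holds with $d$ guards in the cube $(0,4)^d$, and the proof of Theorem~\ref{thm2} is unchanged. \qed

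\medskip
Some assumption on the shape of the region is needed. For uniform samples from $[0,1]^d$ one has $\E[X_n]\sim(\log n)^d/d!$; see \cite{HT10}. The analogue of Theorem~\ref{thm1}(i) would thus be a bound of order $(\log n)^d$.

\begin{prop}
For uniform samples from $[0,1]^d$, $d\ge2$, there is no disc about the origin on which $K_n$ is analytic and $O((\log n)^d)$ for all large $n$.
\end{prop}
\pf We have $X_n=1$ exactly when $\mb p_1$ dominates all the other points, an event of probability $n^{-d}$. Hence $s-d\log n\le K_n(s)\le0$ for real $s<0$. If such a disc existed, Vitali's theorem would give $K_n(s)/(\log n)^d\to0$ locally uniformly in it. This contradicts $K_n'(0)/(\log n)^d\to1/d!$. \qed

\paragraph{Remark.}
Our disc of analyticity is small and is not made explicit. We do not know whether $\alpha_1$ continues analytically along the whole real axis, nor whether Theorem~\ref{thm2}(i) extends to all deviations of order $n^{1-1/d}$.

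\end{document}
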